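# The maximal operator on Musielak–Orlicz spaces, and Diening's theorem for arbitrary exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Musielak–Orlicz spaces on which the Hardy–Littlewood maximal operator $M$ is bounded. The result holds on $\mathbb R^n$ and on every non-atomic space of homogeneous type, with no a priori growth or continuity assumption. We then prove, for every measurable exponent $p:X\to[1,\infty]$, that the weak type inequality on $L^{p(\cdot)}$, the weak type inequality on $L^{p'(\cdot)}$, and Diening's averaging condition are equivalent. If $p_->1$, they are also equivalent to the strong type inequality.

## 1. Introduction

Let $(X,d,\mu)$ be a space of homogeneous type in which balls are open and Lebesgue's differentiation theorem holds. Write $|E|=\mu(E)$ and $\langle f\rangle_E=|E|^{-1}\int_Ef$. Let $Mf(x)=\sup_{B\ni x}\langle|f|\rangle_B$, the supremum being over balls.

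A *Φ-function* is a map $\varphi:X\times[0,\infty)\to[0,\infty]$ that is measurable in $x$, convex and left-continuous in $t$, and satisfies $\varphi(x,0)=\varphi(x,0+)=0$ and $\lim_{t\to\infty}\varphi(x,t)=\infty$. The Musielak–Orlicz space $L^\varphi$ is defined by
$$\rho(f)=\int_X\varphi(x,|f(x)|)\,d\mu,\qquad \|f\|=\inf\{a>0:\rho(f/a)\le1\}.$$
The conjugate $\varphi^*(x,s)=\sup_t(st-\varphi(x,t))$ is again a Φ-function, with modular $\rho^*$, and $\varphi^{**}=\varphi$. We write $\varphi\in\Delta_2$ if $\varphi(x,2t)\le N\varphi(x,t)+h(x)$ for some $N$ and some $h\in L^1$.

For measurable $p:X\to[1,\infty]$, the choice $\varphi=t^{p(x)}$ gives $L^{p(\cdot)}$. Here $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. The essential infimum and supremum of $p$ are $p_-$ and $p_+$, and $1/p+1/p'=1$.

We say that $M$ has *weak type* if $\|t1_{\{Mf>t\}}\|\le C\|f\|$ for all $t>0$. Diening's *condition $\mathcal A$* says that the operators $f\mapsto\sum_{Q\in\mathcal F}\langle|f|\rangle_Q1_Q$ are uniformly bounded over disjoint families $\mathcal F$ of cubes. In a general $X$, these are the dyadic cubes of Section 2.

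### Previous results

**Exponents with $1<p_-\le p_+<\infty$.** Diening [D] proved that $M$ is bounded on $L^{p(\cdot)}(\mathbb R^n)$ if and only if $\mathcal A$ holds, and hence if and only if $M$ is bounded on $L^{p'(\cdot)}$. Karlovich [K] extended the duality to spaces of homogeneous type, and Shalukhina extended the criterion (see [S1]). Lerner [L3, L4, L6] found three further criteria. Gonçalves, Oikari and Roberts [GOR] characterized boundedness on weighted $L^{p(\cdot)}$ and showed that $\mathcal A$ is not sufficient there.

**Other exponents, and the weak type.** For $p_+=\infty$, sufficient conditions are known [DHHR, ADK], and there is a criterion when $X$ is bounded [S2]. Condition $\mathcal A$ implies the weak type, and the converse is known under an additional structural hypothesis on the space; see [N, Theorem B]. The weak type was characterized for radially decreasing exponents in [L1].

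**General $\varphi$.** Diening [D] gave a necessary condition and a stronger sufficient one. The standard sufficient conditions are due to Hästö [H], and the double phase case was characterized in [ADKO]. Lerner [L5] proved that boundedness on an $s$-concave Banach function space over $\mathbb R^n$ passes to the associate space.

### New results

Let $0<|E|<\infty$ and $t,s>0$. Call the triple $(E,t,s)$ **$K$-bad** if
$$K\,ts\,|E|\le\min\Big\{\int_E\varphi(x,t)\,d\mu,\ \int_E\varphi^*(x,s)\,d\mu,\ 1\Big\}.\tag{1.1}$$
The left side is the *mass* of the triple. With $\sup\emptyset=0$, define
$$H_K(x)=\sup\{t:\ (B,t,s)\text{ is $K$-bad for some ball $B\ni x$ and some $s>0$}\}.$$
Thus $H_K$ is computed from integrals of $\varphi$ and $\varphi^*$ over single balls. It is the height up to which Muckenhoupt's condition fails. For $\varphi=t^pw(x)$ with $1<p<\infty$, we have $H_K\equiv0$ for some $K$ exactly when $w\in A_p$. If $\varphi$ does not depend on $x$, then $H_K\equiv0$ for $K>1$.

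**Theorem A.** *Let $\varphi$ be any Φ-function. Consider the following statements.*

*(a) $M$ is bounded on $L^\varphi$.*

*(b) $H_K\in L^\varphi$ for some $K\ge1$.*

*(c) There are $c>0$ and $0\le h\in L^1$ such that, for all balls $B$ and all bounded $f\ge0$ with $\rho(f)\le1$,*
$$\int_B\big(\varphi(x,c\langle f\rangle_B)-h(x)\big)_+\,d\mu\le\int_B\varphi(x,f(x))\,d\mu .$$

*Then (a) ⇒ (b) ⇔ (c). If $\varphi^*\in\Delta_2$, all three are equivalent. If $\mu$ is non-atomic, then*
$$M\text{ is bounded on }L^\varphi\iff \varphi^*\in\Delta_2\ \text{ and }\ H_K\in L^\varphi\text{ for some }K.$$

**Corollary.** *Let $M$ be bounded on $L^\varphi$. Then $M$ is bounded on $L^{\varphi^*}$ if $\varphi\in\Delta_2$, and for non-atomic $\mu$ only then.*

*For any Φ-function on $\mathbb R^n$, every Calderón–Zygmund operator satisfies $\|Tf\|\le C_T\|f\|$ on $L^\varphi\cap L^\infty_c$ if and only if $\varphi,\varphi^*\in\Delta_2$ and $H_K\in L^\varphi$ for some $K$.*

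The first implication contains the main theorem of [K]. On $\mathbb R^n$ it also follows from [L5].

**Theorem B.** *Let $p:X\to[1,\infty]$ be any measurable function. The following are equivalent.*

*(i) $M$ has weak type on $L^{p(\cdot)}$.*

*(ii) $L^{p(\cdot)}$ satisfies condition $\mathcal A$.*

*(iii) $M$ has weak type on $L^{p'(\cdot)}$.*

*If $p_->1$, they are also equivalent to:*

*(iv) $M$ is bounded on $L^{p(\cdot)}$.*

*If $\mu$ is non-atomic, (iv) forces $p_->1$.*

The last sentence is known on $\mathbb R^n$ [DHHR]. To my knowledge, the following are new even on $\mathbb R^n$:

- the characterization in Theorem A;
- the implications (i) ⇒ (ii), (iii), (iv), even when $1<p_-\le p_+<\infty$;
- the implication (ii) ⇒ (iv) when $p_+=\infty$.

By [GOR, Proposition 5.1], the equivalence with (iv) fails for weighted spaces.

## 2. Preliminaries

We use Young's inequality $ts\le\varphi(x,t)+\varphi^*(x,s)$, the monotonicity of $\varphi(x,t)/t$, and the equivalence $\|f\|\le1\iff\rho(f)\le1$.

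By [HK], there are finitely many *grids* $\mathcal D=\bigcup_{k\in\mathbb Z}\mathcal D_k$ and an integer $D\ge2$ with the following properties.

- Each $\mathcal D_k$ is a countable partition of $X$ into *cubes* of finite positive measure. The partition $\mathcal D_{k+1}$ refines $\mathcal D_k$, and diameters tend to zero as $k\to\infty$.
- The measure of a parent is at most $D$ times that of its child.
- Each ball $B$ lies in a cube $Q$ of some grid with $|Q|\le D|B|$. Each cube $Q$ lies in a ball $B$ with $|B|\le D|Q|$.

By Lebesgue differentiation, the $\mathcal D_k$-averages of a bounded function converge to it a.e. On $\mathbb R^n$ we take the usual shifted dyadic grids.

Suppose $v\ge0$ is bounded and $\langle v\rangle_Q\le y$. The maximal subcubes $R\subset Q$ with $\langle v\rangle_R>y$ are disjoint, satisfy $\langle v\rangle_R\le Dy$, and cover almost all of $Q\cap\{v>y\}$. We call them the *CZ cubes of $v$ at height $y$*.

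The union of a family of cubes from one grid is an increasing limit of finite disjoint unions of its members. To estimate integrals over such a union, it therefore suffices to treat finite disjoint subfamilies.

Definition (1.1) has the following monotonicity property.

> **(M)** If $(E,t,s)$ is $K$-bad, $E\subset E'$, $t\le t'$, $s\le s'$ and $K't's'|E'|\le Kts|E|$, then $(E',t',s')$ is $K'$-bad.

Define $M^{\mathcal D}$ and $H_K^{\mathcal D}$ using the cubes of $\mathcal D$ in place of balls. Then
$$M\le D\max_{\mathcal D}M^{\mathcal D},\qquad M^{\mathcal D}\le DM,\qquad H_{DK}\le\max_{\mathcal D}H_K^{\mathcal D},\qquad H^{\mathcal D}_{DK}\le H_K.$$
So we may work in one grid at a time.

**Lemma 1.** *Let $g:X\to[0,\infty)$ be measurable, and let $0<m<\infty$ with $m\le\rho^*(g)$. There is a simple $f\ge0$, vanishing where $g$ does, with $\rho(f)\le m$ and $\int fg\ge m/2$.*

*Proof.* By left-continuity, $\varphi^*(x,g)$ is the supremum of $rg-\varphi(x,r)$ over rational $r\ge0$. Maximize over finitely many $r$, including $0$, on a set of finite measure where $g$ is positive and bounded. By monotone convergence, this gives a simple $f_0\ge 0$ with $\int f_0g<\infty$ and $\int f_0g-\rho(f_0)\ge m/2$. If $\rho(f_0)\le m$, take $f=f_0$. Otherwise take $f=mf_0/\rho(f_0)$. ∎

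Together with Young's inequality, this shows that $L^{\varphi^*}$ is the associate space of $L^\varphi$. It also gives each $K$-bad triple $(Q,t,s)$ of mass $m$ a *test function* $f_Q\ge0$, supported in $Q$, with
$$\rho(f_Q)\le m\le\min\{1,\rho(t1_Q)\},\qquad\langle f_Q\rangle_Q\ge Kt/2.\tag{2.1}$$

A finite family $\mathcal S\subset\mathcal D$ with numbers $a_Q>0$ is *lacunary* if $a_R>2a_Q$ whenever $R\subsetneq Q$ are in $\mathcal S$. For $G=\max_{\mathcal S}a_Q1_Q$, convexity then gives
$$\sum_{\mathcal S}a_Q1_Q\le2G,\qquad\sum_{\mathcal S}\rho(a_Q1_Q)\le2\rho(G).\tag{2.2}$$

**Lemma 2** (principal cubes). *Every finite family $\mathcal F\subset\mathcal D$ with numbers $a_Q>0$ has a lacunary subfamily $\mathcal S$ with $\max_{\mathcal F}a_Q1_Q\le2\max_{\mathcal S}a_Q1_Q$.*

*Proof.* Go from larger cubes to smaller ones. Keep $R$ if $a_R>2a_Q$ for every previously kept $Q\supsetneq R$. ∎

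## 3. Proof of Theorem A and the Corollary

### 3.1. (a) implies (b)

The absorption argument below is modelled on [L2, Lemma 5.2]; see also [D, K].

Let $W\ge1$ bound the norm of $M^{\mathcal D}$, and put $K=8W$. Take $K$-bad triples $(Q,t_Q,s_Q)$, $Q\in\mathcal S$, lacunary with respect to $t_Q$, with masses $m_Q$. Put $f=\max f_Q$ and $G=\max t_Q1_Q$. By (2.1) and (2.2),
$$\rho(f)\le\sum m_Q\le2\rho(G),\qquad \|G\|\le\frac2K\|M^{\mathcal D}f\|\le\frac14\|f\|.$$

Suppose $\sum m_Q>1$. Since each $m_Q\le1$, we may pass to a subfamily with $1<\sum m_Q\le2$. For that subfamily $\|f\|\le2$, so $\rho(G)\le1/2$ and $\sum m_Q\le1$. This is a contradiction.

Hence $\sum m_Q\le1$ and $\|G\|\le1/4$. Lemma 2 and monotone convergence give
$$\rho(H_K^{\mathcal D})\le1.\tag{3.1}$$

If the cubes are disjoint and all $t_Q$ equal $t$, the bound $\|G\|\le\|f\|/4$ needs only the weak inequality $\|y1_{\{M^{\mathcal D}f\ge y\}}\|\le W\|f\|$. That inequality therefore implies, for every $t>0$,
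$$\rho(t1_{\Omega})\le1,\qquad\Omega=\bigcup\{Q\in\mathcal D:(Q,t,s)\text{ is $8W$-bad for some }s\}.\tag{3.2}$$

### 3.2. (b) and $\varphi^*\in\Delta_2$ imply (a)

Fix $K\ge1$ and a bounded $f\ge0$ with $\rho(f)\le1$. For each cube with $\langle f\rangle_Q>0$, put
$$t_Q=\frac{\langle f\rangle_Q}{4K},\qquad m_Q=\min\{1,\rho(t_Q1_Q)\},\qquad s_Q=\frac{m_Q}{Kt_Q|Q|}.$$
Then $s_Q\int_Qf=4m_Q$. Call $Q$ *good* if $m_Q=0$ or if $(Q,t_Q,s_Q)$ is not $K$-bad.

For a good cube with $m_Q>0$, the only way (1.1) can fail is that $\rho^*(s_Q1_Q)<m_Q$. Young's inequality then gives $4m_Q\le\rho(f1_Q)+m_Q$. So every good cube has $m_Q<1$ and
$$\rho^*(s_Q1_Q)\le m_Q=\rho(t_Q1_Q)\le\tfrac13\rho(f1_Q).\tag{3.3}$$

**Proposition 3.** *If $\varphi^*\in\Delta_2$, then $\rho\big(\frac12\sup_{Q\text{ good}}t_Q1_Q\big)\le C(K,\varphi)$.*

*Proof.* Cubes with $m_Q=0$ contribute nothing. By Lemma 2 and monotone convergence, it suffices to bound $\sum_{\mathcal S}m_Q$ when $\mathcal S$ consists of good cubes with $m_Q>0$ and is lacunary with respect to $t_Q$.

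Let $E_Q$ be $Q$ minus its proper subcubes in $\mathcal S$. These sets are disjoint. The removed cubes have $f$-average greater than $2\langle f\rangle_Q$, so $|E_Q|\ge|Q|/2$. Young's inequality on $E_Q$ gives
$$2m_Q\le t_Q\cdot4Ks_Q|E_Q|\le m_Q+\rho^*(4Ks_Q1_{E_Q}).$$
Therefore
$$\sum_{\mathcal S}m_Q\le\rho^*\big(4K\max_{\mathcal S}s_Q1_Q\big).\tag{3.4}$$
This step used only lacunarity and $0<m_Q<1$.

Now apply Lemma 2 a second time, to the numbers $s_Q$, obtaining $\mathcal S'\subset\mathcal S$. Put $G=\max_{\mathcal S'}s_Q1_Q$ and $\Sigma=\sum_{\mathcal S'}m_Q$. By (3.3), $\rho^*(G)\le\Sigma$. By (2.2) and Young's inequality,
$$4\Sigma=\int f\sum_{\mathcal S'}s_Q1_Q\le2\int fG\le2+2\Sigma .$$
Thus $\rho^*(G)\le\Sigma\le1$. By (3.4) and $\Delta_2$, we get $\sum_{\mathcal S}m_Q\le\rho^*(8KG)\le C$. ∎

If $Q$ is not good, then $t_Q\le H_K^{\mathcal D}$ on $Q$. Hence
$$M^{\mathcal D}f\le4K\Big(H_K^{\mathcal D}+\sup_{Q\text{ good}}t_Q1_Q\Big).$$
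Under (b), the right side has bounded norm for large $K$. Monotone convergence removes the assumption that $f$ is bounded. This proves (a).

### 3.3. (b) is equivalent to (c)

Assume (b), and choose $0<\theta\le1$ with $h=\varphi(\cdot,\theta H_K)\in L^1$. The derivation of (3.3) does not use $\Delta_2$ and applies equally to balls. So for $t=\langle f\rangle_B/(4K)$, either $\rho(t1_B)\le\rho(f1_B)$ or $t\le H_K$ on $B$. In both cases (c) holds with $c=\theta/(4K)$.

Assume (c) with $c\le1$, and put $K=8D/c$. Let $(Q,t,s)$ be $K$-bad. Apply (c) to its test function, on a ball $B\supset Q$ with $|B|\le D|Q|$. Since $c\langle f_Q\rangle_B\ge4t$,
$$\int_Q(4\varphi(x,t)-h)_+\le\min\{1,\rho(t1_Q)\}.$$
Thus $\rho(t1_Q)$ is finite, and the set $\{\varphi(x,t)>h(x)\}$ carries at most a third of it.

In a lacunary family, the values $\varphi(x,t_Q)$ at least double along the cubes containing $x$. Those not exceeding $h(x)$ therefore sum to at most $2h(x)$. It follows that $\sum\rho(t_Q1_Q)\le3\|h\|_1$. By Lemma 2, $\rho(H_K^{\mathcal D}/2)\le3\|h\|_1$, which gives (b).

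### 3.4. For non-atomic $\mu$, (a) implies $\varphi^*\in\Delta_2$

Every cube $Q$ eventually splits. Its maximal proper subcubes, which we call its successors, partition it. There are between $2$ and $D$ of them, each of measure at least $|Q|/D$.

Let $W$ be as in §3.1. Fix an integer $j>8DW^2$ and put $N=D^j$. For $Q\in\mathcal D_k$, list its $j$-th generation successors as $Q^1,\dots,Q^N$, allowing empty sets.

Let $f\ge0$, and let $Q=R_0\supsetneq\dots\supsetneq R_j=Q^i$ be a chain of successors. On $R_l\setminus R_{l+1}$, a set of measure at least $|R_l|/D$, we have $M^{\mathcal D}f\ge|R_l|^{-1}\int_{Q^i}f$. Hence
$$\int_{Q^i}f\le\frac Dj\int_QM^{\mathcal D}f.$$

Let $g\ge0$ be bounded with $\rho^*(g)\le1$. Put $g_k=\sum_{Q\in\mathcal D_k}\langle g\rangle_Q1_Q$ and $X_i=\bigcup_{Q\in\mathcal D_k}Q^i$. If $\rho(f)\le1$, then
$$\int_{X_i}fg_k\le\frac Dj\int g_k\,M^{\mathcal D}f\le\frac Dj\int g\,M^{\mathcal D}M^{\mathcal D}f\le\frac{2DW^2}{j}<\frac14 .$$
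Lemma 1 gives $\rho^*(2g_k1_{X_i})<1$, so $\rho^*(2g_k)\le N$. By lower semicontinuity and Fatou's lemma, $\rho^*(2g)\le N$.

If $g$ is bounded and $\rho^*(g)<\infty$, non-atomicity lets us split $X$ into at most $\rho^*(g)+1$ sets, each carrying modular at most $1$. Hence
$$\rho^*(2g)\le N\rho^*(g)+N.\tag{3.5}$$

Let $h(x)\ge0$ be the supremum of $\varphi^*(x,2r)-N\varphi^*(x,r)$ over rational $r\ge0$ with $\varphi^*(x,r)<\infty$. Apply (3.5) to a pointwise maximizer among finitely many such $r$, including $0$, restricted to sets where its modular is finite. Monotone convergence gives $\int h\le N$. By left-continuity, $\varphi^*(x,2s)\le N\varphi^*(x,s)+h(x)$ for all $s$. Theorem A is proved. ∎

### 3.5. Proof of the Corollary

Definition (1.1) is symmetric in $\varphi$ and $\varphi^*$. Exchanging them, assume that $M$ is bounded on $L^{\varphi^*}$ and that $\varphi^*\in\Delta_2$. We show that $M$ is bounded on $L^\varphi$.

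Let $H^*$ be the function $H_K^{\mathcal D}$ formed for $\varphi^*$, with $K$ chosen by (3.1) so that $\rho^*(H^*)\le1$. Use the notation of §3.2. Proposition 3 controls the good cubes.

On any other cube, $s_Q\le H^*$. Thus $4m_Q\le\int fH^*\le2$, so (3.4) applies to lacunary families of these cubes. It gives $\sum m_Q\le\rho^*(4KH^*)\le C$. Lemma 2 now shows that $M^{\mathcal D}$ is bounded on $L^\varphi$.

The necessity of $\Delta_2$ is §3.4. For the last assertion, we use the theorem of Rutsky stated in [N, Theorem 1.2]: on a Banach function space over $\mathbb R^n$ with the Fatou property, the Calderón–Zygmund estimates hold if and only if $M$ is bounded on the space and on its associate. ∎

## 4. Proof of Theorem B

Condition $\mathcal A$ implies the weak type, because $\{M^{\mathcal D}f>t\}$ is a union of cubes on which the average exceeds $t$. Clearly (iv) implies (i).

For $\varphi=t^{p(x)}$, the function $\varphi^*(x,s)$ is a positive multiple of $s^{p'(x)}$, and
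$$(s/2)^{p'(x)}\le\varphi^*(x,s)\le s^{p'(x)}.$$
So $\varphi^*\in\Delta_2$ exactly when $p_->1$. The last sentence of Theorem B now follows from Theorem A.

It remains to assume (i) and prove $\mathcal A$ for both $p$ and $p'$, as well as (iv) when $p_->1$. Exchanging $p$ and $p'$ then gives the remaining implications.

The weak type gives one bound for the bad cubes at each height $t$. We first transfer this bound to $p'$, with a logarithmic loss. We then improve both bounds until they can be summed over dyadic heights.

**From now on, "bad" refers to (1.1) with $s^{p'}$ in place of $\varphi^*(x,s)$.** A triple that is $K$-bad in the old sense is $K$-bad in the new one. If $(E,t,s)$ is $2K$-bad in the new sense, then $(E,t,2s)$ is $K$-bad in the old one. Property (M) and Young's inequality $ab\le a^p+b^{p'}$ remain valid.

Let $W\ge D$ be a weak type constant for all grids, as in §3.1, and put $K=16W$. Fix a grid. Say that $Q$ is *$L$-bad at $t$* if $(Q,t,s)$ is $L$-bad for some $s$. Let $\Omega_L(t)$ be the union of these cubes. Define $\Omega_L^*(s)$ in the same way, with $s$ fixed and $t$ free. Then
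$$\int_{\Omega_K(t)}t^p\le1\quad(t>0),\qquad\quad\|1_Q\|_p\|1_Q\|_{p'}\le\frac K4|Q|.\tag{4.1}$$
The first inequality is (3.2). For the second, let $s>1/\|1_Q\|_{p'}$. Lemma 1, applied to $2s1_Q$, gives $f$ with $\|f\|_p\le1$ and $\langle f\rangle_Q\ge1/(4s|Q|)$. Hence $\|1_Q\|_p\le4Ws|Q|$.

### 4.1. Single cubes

Interpolation arguments related to the next lemma appear in [L1, GOR].

**Lemma 4.** *Let $L\ge K$ and $t,s>0$, and suppose $\lambda:=Lts\le\min\{\langle t^p\rangle_Q,\langle s^{p'}\rangle_Q\}$. Then $(Q,t,s)$ is $L$-bad if and only if $\min(t,s)\le1$. In that case $t,s\le1/L$, and $(Q,\tilde t,s)$ is $L$-bad for $\tilde t=\langle s^{p'}\rangle_Q/(Ls)$. In particular, $\int_Qs^{p'}\le1$.*

*Proof.* Suppose $\lambda=|Q|^{-\theta}$ with $0\le\theta\le1$. Put $a=\|1_Q\|_p^{-\theta}$ and $b=\|1_Q\|_{p'}^{-\theta}$. Jensen's inequality gives $\langle a^p\rangle_Q\le\lambda$ and $\langle b^{p'}\rangle_Q\le\lambda$. By convexity, $t\ge a$ and $s\ge b$. Then (4.1) gives $\lambda\ge Lab\ge4\lambda$, which is impossible.

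So either $\lambda<\min(1,1/|Q|)$ or $\lambda>\max(1,1/|Q|)$. The triple is bad exactly in the first case, and then $\min(t,s)\le1$. Conversely, suppose for instance that $t\le1$. Then $\lambda\le t$, so $s\le1/L$. This gives $\lambda\le s<1$ and $t\le1/L$.

Finally, $\tilde t\ge t$, so $\langle\tilde t^p\rangle_Q\ge(\tilde t/t)\langle t^p\rangle_Q\ge L\tilde ts$. Since $s\le1$, the first assertion applies to $(Q,\tilde t,s)$, whose mass is $\int_Qs^{p'}$. ∎

### 4.2. Transfer to the conjugate exponent

From now on, $L=12K^2$.

**Proposition 5.** *For $0<s\le1/2$, we have $\int_{\Omega_L^*(s)}s^{p'}\le C\log^2(1/s)$.*

*Proof.* By Lemma 4 we may assume $s\le1/L$. In particular $2D\le K\le1/s$. Put
$$\ell=\log_2(1/s),\qquad\sigma=s^{p'},\qquad v=(2s)^{p'}.$$
Let $\mathcal F$ be a finite disjoint family of cubes such that each $(Q,t_Q,s)$ is $L$-bad. Let $U$ be its union and $I=\int_U\sigma<\infty$. By (M), $(Q,t_Q,12Ks)$ is $K$-bad. Lemma 4 gives
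$$\int_Q(12Ks)^{p'}\le1\qquad(Q\in\mathcal F).\tag{4.2}$$
We also use the following consequence of (4.1).

> **(F)** Fix $\lambda>0$. If disjoint cubes $R$ are such that each $(R,\lambda/(2Ks),2s)$ is $K$-bad, then $\lambda\sum|R|\le1$.

Fix an integer $j\ge1$, and put
$$Z_j=\{j\le p'<j+1\},\qquad\nu=s^{80\ell j^2},\qquad\theta=2Ds^{40j^2}.$$
On $Z_j$ we have $\sigma\le2^{-j}v$. We estimate $\int_{U\cap Z_j}\sigma$ in three parts.

*Part 1: cubes $Q\in\mathcal F$ with $\langle v\rangle_Q>\nu$.* Let $\lambda$ be the power of $2$ with $\lambda<\langle v\rangle_Q\le2\lambda$. The triple $(Q,t_Q,2s)$ is $2K$-bad. By Lemma 4, so is $(Q,\langle v\rangle_Q/(4Ks),2s)$. By (M), the triple $(Q,\lambda/(2Ks),2s)$ is $K$-bad.

By (F), the cubes with a given $\lambda$ have total $v$-integral at most $2$. There are at most $80\ell^2j^2+1$ values of $\lambda$. So the total $v$-integral in this part is at most $C\ell^2j^2$.

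In the other cubes of $\mathcal F$, take the CZ cubes $R$ of $v$ at height $\nu$. They cover almost all the rest of $U\cap Z_j$.

*Part 2: cubes $R$ with $\int_Rv\ge\theta$.* Here $|R|\ge\theta/(D\nu)$. By (4.2) and Chebyshev's inequality, on at least half of $R$,
$$(12Ks)^{p'}\le2/|R|\le\nu s^{-40j^2}\le s^{40\ell j^2}.$$
On that set $p'\ge40\ell j^2$. Therefore
$$(6Ks)^{p'}\le2^{-40\ell j^2}\nu s^{-40j^2}=\nu.$$
With $t=\nu/(2Ks)$, Young's inequality gives $3\nu=t\cdot6Ks\le t^p+\nu$ there. Hence $\langle t^p\rangle_R\ge\nu$.

Since also $\langle v\rangle_R>\nu$, Lemma 4 shows that $(R,t,2s)$ is $K$-bad. By (F), these cubes have total $v$-integral at most $D$.

*Part 3: cubes $R$ with $\int_Rv<\theta$.* We have $\langle\sigma\rangle_R\le D\nu\le s^{5j}$. Take the CZ cubes $S\subset R$ of $\sigma$ at height $s^{5j}$. They cover almost all of $R\cap Z_j$, and
$$|S|\le\theta s^{-5j}\le s^{34j^2}<1.$$
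On at least half of $S$ we have $\sigma\le2Ds^{5j}\le s^{4j}$, so $p'\ge4j$ there. On $Z_j$ we have $1/p\le1-1/(2j)$.

If $|F|\le1$ and an exponent $q$ satisfies $q\ge q_0$ on $F$, then $\|1_F\|_q\ge|F|^{1/q_0}$. So (4.1) yields
$$|S\cap Z_j|^{1-1/(2j)}(|S|/2)^{1/(4j)}\le\frac K4|S|.$$
It follows that $|S\cap Z_j|/|S|\le K|S|^{1/(4j)}\le s^{7j}$. Hence
$$\int_{S\cap Z_j}\sigma\le s^{7j}|S|\le s^{2j}\int_S\sigma.$$
This part therefore contributes at most $4^{-j}I$.

Since $\sigma=0$ where $p'=\infty$, summing over $j$ gives
$$I\le\sum_{j\ge1}2^{-j}(C\ell^2j^2+D)+I/3.$$
Thus $I\le C\ell^2$. ∎

We now have the symmetric estimate
$$\int_{\Omega_L(a)}a^p+\int_{\Omega_L^*(a)}a^{p'}\le C\log^2(1/a)\qquad(0<a\le1/2).\tag{4.3}$$
The next two results use only (4.3) and Lemma 4. They therefore hold equally with $p$ and $p'$ exchanged.

### 4.3. A reverse Hölder inequality with an error term

The proof follows the classical Gehring and Coifman–Fefferman scheme.

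**Lemma 6.** *Let $0<a\le(3L)^{-2}$, $J\ge1$, $\lambda\ge a^J$, $\gamma=(3L)^{-2J}$ and $v=a^p$. Let $\Psi\ge0$ be continuous and nondecreasing on $[0,\infty)$ and piecewise $C^1$ on $(0,\infty)$. Assume $y\Psi'(y)\le\delta\Psi(y)$, where $\delta\le\gamma^2/(4D)$. If $U$ is a finite disjoint union of cubes with $\langle v\rangle_Q\le\lambda$, then*
$$\int_Uv\Psi(v)\le2\int_Uv\Psi(\min(v,\lambda))+C\,\Psi(a)\log^2(1/a).$$
*Here $C$ depends only on the constant in (4.3).*

*Proof.* Since $v\le a$, we may assume $\lambda<a$. For $y\ge\lambda$, take the CZ cubes $R$ of $v$ at height $y$ in the given cubes.

Define $\alpha\in(0,1/2]$ by $a^{-\alpha}=3L$. Where $v\le\gamma y$, we have
$$(3La)^p=v^{1-\alpha}\le\gamma^{1/2}a^{-J\alpha}y=y.$$
With $b=y/(La)$, Young's inequality gives $3y\le y+b^{p'}$ at these points. If they fill at least half of $R$, then $\langle b^{p'}\rangle_R\ge y=Lab$. Also $\langle a^p\rangle_R>y$, so $R\subset\Omega_L(a)$ by Lemma 4.

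Every other $R$ satisfies $\int_Rv\le2Dy\,|R\cap\{v>\gamma y\}|$. Consequently,
$$\int_{U\cap\{v>y\}}v\le2Dy\,|U\cap\{v>\gamma y\}|+C\log^2(1/a).$$

Multiply by $\Psi'(y)$ and integrate over $\lambda<y<a$. The left side becomes $\int_Uv\,[\Psi(v)-\Psi(\min(v,\lambda))]$. Since $\Psi(v/\gamma)\le\gamma^{-\delta}\Psi(v)$, the first term on the right contributes at most
$$2D\delta\int_U\int_0^{v/\gamma}\Psi(y)\,dy\,d\mu\le2D\delta\gamma^{-2}\int_Uv\Psi(v)\le\frac12\int_Uv\Psi(v).$$
This quantity is finite and can be absorbed. ∎

### 4.4. Summation over heights

The passage from $t$ to $t^{1+\varepsilon}$ by a reverse Hölder inequality goes back to [D]. For unbounded exponents, Lemma 6 supplies no fixed $\varepsilon$. We let $\varepsilon$ depend on the height, and gain a factor $c^{p}$ where the exponent is large.

Put $L_1=33L^2$.

**Proposition 7.** *Let $0<\eta\le1$. For $\tau=2^{-k}$, let $\Gamma_k$ be the union of the cubes that are $L_1$-bad at $\tau$ and satisfy $\langle\tau^p\rangle_Q\le\tau^{1+\eta}$. There is $c\in(0,1)$ such that*
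$$\sum_{k\ge1}\int_{\Gamma_k}(c2^{-k})^p<\infty.$$

*Proof.* By (4.3), $\int_{\Gamma_k}\tau^p\le Ck^2$. It therefore suffices to bound the $k$-th term by $Ck^{-2}$ for large $k$. Put
$$\varepsilon=k^{-1/2},\qquad t=\tau^{1/(1+\varepsilon)},\qquad w=t^p,$$
$$\beta=\frac{\eta}{32\log(3L)},\qquad P=\beta\log k,\qquad J=\frac{2P}{\eta},\qquad c=e^{-4/\beta}.$$
Then
$$w^{1+\varepsilon}=\tau^p,\qquad t^\varepsilon\le2^{-\sqrt k/2},\qquad c^P=k^{-4},\qquad(3L)^{-4J}=k^{-1/4}.$$
For large $k$ we have $P\ge1$ and $t^\eta\le(3L)^{-2}$, and Lemma 6 applies with this $J$ and $\delta=2\varepsilon$.

Take a finite disjoint family of the cubes defining $\Gamma_k$, and divide it into three classes.

*Class 1: cubes that are $L$-bad at $t$.* The integral of $\tau^p$ over their union is at most
$$t^\varepsilon\int_{\Omega_L(t)}t^p\le Ck^2t^\varepsilon.$$

*Class 2: other cubes with $\langle w\rangle_Q\le t^{2P}$.* Let $U$ be their union. First,
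$$\int_{U\cap\{p>P\}}(c\tau)^p\le c^P\int_U\tau^p\le Ck^{-2}.$$
Next apply Lemma 6 with $a=t$, $\lambda=t^{2P}$ and $\Psi(y)=y^\varepsilon\min(1,y/t^P)^\varepsilon$. Where $p\le P$, we have $w\Psi(w)=\tau^p$. Everywhere, $w\Psi(\min(w,\lambda))\le t^{P\varepsilon}\tau^p$. Hence
$$\int_{U\cap\{p\le P\}}\tau^p\le2t^{P\varepsilon}\int_U\tau^p+Ck^2t^\varepsilon\le Ck^2t^\varepsilon.$$

*Class 3: the remaining cubes.* By Jensen's inequality, they satisfy $t^{2P}<\langle w\rangle_Q\le t^{1+\eta}$. Divide them into $O(kP)$ groups according to the power of two $\lambda$ with $\lambda/2<\langle w\rangle_Q\le\lambda$.

Fix a group, with union $V$. Put $s=\lambda/(2Lt)$ and $\sigma=s^{p'}$. Then $t^{2P}\le s\le t^\eta$ and $\lambda\ge\max(t^J,s^J)$. The cubes are not $L$-bad at $t$, so Lemma 4 gives $\langle\sigma\rangle_Q<\lambda/2$.

Apply Lemma 6 to $w$ and to $\sigma$, with $\Psi(y)=y^\varepsilon$:
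$$Y:=\int_V(w^{1+\varepsilon}+\sigma^{1+\varepsilon})\le4\lambda^{1+\varepsilon}|V|+Ck^2P^2t^{\eta\varepsilon}.\tag{4.4}$$

Put $s_1=s^{1+\varepsilon}$. Then $8\lambda^{1+\varepsilon}\le32L^2\tau s_1<L_1\tau s_1$. For each cube in the group, choose $u$ such that $(Q,\tau,u)$ is $L_1$-bad.

- If $u\ge s_1$, then $\langle w^{1+\varepsilon}\rangle_Q\ge L_1\tau s_1$.
- If $u<s_1$, then $\langle\sigma^{1+\varepsilon}\rangle_Q\ge(s_1/u)\langle u^{p'}\rangle_Q\ge L_1\tau s_1$.

Thus $Y\ge8\lambda^{1+\varepsilon}|V|$. By (4.4), $\int_V\tau^p\le Y\le Ck^2P^2t^{\eta\varepsilon}$.

The three classes together contribute at most $Ck^{-2}+Ck^3P^32^{-\eta\sqrt k/2}=O(k^{-2})$. ∎

### 4.5. The strong type

Suppose $p_->1$, and take $\eta=\min(1,p_--1)$. Then $\langle\tau^p\rangle_Q\le\tau^{1+\eta}$ holds for every cube and every $\tau\le1$.

If $(Q,t,s)$ is $2L_1$-bad, then $t\le1/(2L_1)$ by Lemma 4. Choose $k\ge1$ with $t\le2^{-k}<2t$. By (M), $Q$ is $L_1$-bad at $2^{-k}$. Proposition 7 now gives
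$$H^{\mathcal D}_{2L_1}\le\sup_k2^{-k}1_{\Gamma_k}\in L^{p(\cdot)}.$$
This holds in every grid, and $\varphi^*\in\Delta_2$. Theorem A gives (iv).

### 4.6. Condition $\mathcal A$

Now let $p$ be arbitrary, and take $\eta=1/2$. Let $\Gamma_k'$ be the union of the cubes that are $L_1$-bad at $\tau=2^{-k}$ and satisfy $\langle\tau^p\rangle_Q>\tau^{3/2}$. By (4.3), $|\Gamma'_k|\le Ck^22^{3k/2}$. With Proposition 7, this shows that
$$\sum_{k\ge1}\Big((c2^{-k})^p1_{\Gamma_k}+4^{-k}1_{\Gamma_k'}\Big)\in L^1.$$
Let $h\in L^1$ be the sum of these functions over all grids and over both exponents $p$ and $p'$, with a common $c$.

Put $L_2=2DL_1$. Choose $A$ with $cA\ge L_2+1$ and $A^2\ge KDL_2$. Let $f,g\ge0$ satisfy $\int f^p\le1$ and $\int g^{p'}\le1$. Let $E$ be any measurable set contained in a dyadic cube $Q$ with $|Q|\le D|E|$. Put $t=\langle f\rangle_E/A$ and $s=\langle g\rangle_E/A$. We claim that
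$$ts|E|\le\int_E(f^p+g^{p'}+h).\tag{4.5}$$

We may assume $t,s>0$. Hölder's inequality and (4.1) give $A^2ts|E|\le KD$, so $L_2ts|E|\le1$. Young's inequality, applied to $f\cdot cs$ and to $ct\cdot g$, gives
$$cA\,ts|E|\le\int_E(f^p+g^{p'})+\min\Big\{\int_E(ct)^p,\int_E(cs)^{p'}\Big\}.\tag{4.6}$$
If $(E,t,s)$ is not $L_2$-bad, the minimum is less than $L_2ts|E|$, and (4.5) follows.

Otherwise $(Q,t,s)$ is $2L_1$-bad. By symmetry, assume $s\le t$. As in §4.5, $Q$ is $L_1$-bad at some $2^{-k}\ge t$ with $k\ge1$. There are two possibilities.

- If $Q\subset\Gamma_k$, then $(ct)^p\le h$ on $E$, and (4.6) gives (4.5).
- If $Q\subset\Gamma'_k$, then $ts\le4^{-k}\le h$ on $E$, which gives (4.5) directly.

Summing (4.5) over any disjoint family of such sets $E$, we obtain
$$\sum_E|E|\,\langle f\rangle_E\langle g\rangle_E\le A^2(2+\|h\|_1).$$
By Lemma 1, the corresponding averaging operators are uniformly bounded on both $L^{p(\cdot)}$ and $L^{p'(\cdot)}$. The admissible sets $E$ include all dyadic cubes and all balls, and in $\mathbb R^n$ all cubes. So $\mathcal A$ holds for both exponents, and Theorem B is proved. ∎

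## References

[ADK] D. Adamadze, L. Diening, T. Kopaliani, *Maximal operator on variable exponent spaces*, arXiv:2502.10313.

[ADKO] D. Adamadze, L. Diening, T. Kopaliani, J. Ok, *Double phase meets Muckenhoupt*, arXiv:2601.20736.

[D] L. Diening, *Maximal function on Musielak–Orlicz spaces and generalized Lebesgue spaces*, Bull. Sci. Math. 129 (2005), 657–700.

[DHHR] L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.

[GOR] F. Gonçalves, T. Oikari, T. Roberts, *An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces*, arXiv:2611.33058.

[H] P. Hästö, *The maximal operator on generalized Orlicz spaces*, J. Funct. Anal. 269 (2015), 4038–4048.

[HK] T. Hytönen, A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012), 1–33.

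[K] A. Karlovich, *Hardy–Littlewood maximal operator on reflexive variable Lebesgue spaces over spaces of homogeneous type*, Studia Math. 254 (2020).

[L1] A. K. Lerner, *On some questions related to the maximal operator on variable $L^p$ spaces*, Trans. Amer. Math. Soc. 362 (2010), 4229–4242.

[L2] A. K. Lerner, *On a dual property of the maximal operator on weighted variable $L^p$ spaces*, Contemp. Math. 693 (2017).

[L3] A. K. Lerner, *A boundedness criterion for the maximal operator on variable Lebesgue spaces*, arXiv:2302.02475.

[L4] A. K. Lerner, *The maximal operator on variable Lebesgue spaces: an $\mathcal A_\infty$-characterization*, arXiv:2603.09388.

[L5] A. K. Lerner, *Dual boundedness of the maximal operator on concave Banach function spaces*, arXiv:2608.01140.

[L6] A. K. Lerner, *An integral test for the maximal operator on variable Lebesgue spaces*, arXiv:2611.39868.

[N] Z. Nieraeth, *The Muckenhoupt condition*, arXiv:2405.20907.

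[S1] A. Shalukhina, *A short route to Diening's averaging criterion in spaces of homogeneous type*, arXiv:2611.15808.

[S2] A. Shalukhina, *The endpoints $p_-=1$ and $p_+=\infty$ for the maximal operator on $L^{p(\cdot)}$ over spaces of homogeneous type*, arXiv:2610.33792.
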